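# The Worst-Case Gaps Between Capacity and the Cut-Set Bound in Gaussian Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine three worst-case gaps between the capacity $C$ of a Gaussian relay network and its cut-set bound $\bar C$.

1. In every diamond network, for any number of relays and any gains, bursty distributed beamforming achieves more than $\bar C/7$. The best previous factor was $O(\log^4N)$ for $N$ relays.
2. The largest additive gap in an $N$-relay diamond network is $\frac12\log N$, to within $2.1$ bits.
3. Over networks of maximum degree $d$, the largest ratio $\bar C/C$ is $\Theta(d^2)$. So the cut-set bound is not a constant-factor approximation of capacity, and the factor of Avestimehr, Diggavi and Tse has the optimal order.

## 1. Model, prior work and results

Logarithms are natural. A *network* is a finite directed acyclic graph with a source, a destination and nonzero real gains $h_{uv}$. Node $v$ receives
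$$Y_v=\sum_{u\to v}h_{uv}X_u+Z_v,$$
where the noises are independent $\mathcal N(0,1)$. Nodes are full duplex and strictly causal. A code of length $n$ must satisfy $\mathbb E\|X_v\|^2\le n$ at every node. The degree of a node counts both incoming and outgoing edges.

A *cut* is a set $S$ of nodes containing the source and not the destination. The capacity $C$ is at most the cut-set bound
$$\bar C=\sup\ \min_S\ I(X_S;Y_{S^c}\mid X_{S^c}),$$
where the supremum is over all joint input laws with $\mathbb EX_v^2\le1$.

The *$N$-relay diamond network* is
$$Y_k=h_kX+Z_k\quad(1\le k\le N),\qquad Y=\sum_kg_kX_k+Z.$$
The relays can absorb signs, so we take $h_k,g_k>0$.

### Best previous results

**Diamond networks, ratio.** When all $h_k$ are equal and all $g_k$ are equal, Niesen and Diggavi [2] approximated $C$ within a factor $14$ and within $1.8$ bits. They set the goal of guarantees that are uniform in the network size. For arbitrary gains they obtained a factor $O(\log^4N)$.

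**Diamond networks, difference.** Chern and Özgür [3] and Sengupta, Wang and Fragouli [4] proved $\bar C-C=O(\log N)$. Li and Kim [5, Theorem 1] improved this to $\bar C-C\le\frac12\log N$.

**General networks.** Avestimehr, Diggavi and Tse [6, Theorem 8.6] proved $\bar C\le2d(d+1)C$ for maximum degree $d$. They use complex signals. Passing from real to complex signals with the same gains doubles $C$ and at least doubles $\bar C$. Hence their bound holds in our model, and our Theorem 3 holds in theirs.

**Converses.** Bounds below the cut-set bound are known for channels with one or two relays [7–11]. By tensorization [12], such bounds show that the worst additive gap in general networks is linear in the number of nodes [7]. To my knowledge, no unbounded lower bound was known on $\bar C/C$ for single-source, single-destination Gaussian networks, or on $\bar C-C$ for diamond networks.

### New results

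**Theorem 1.** In every diamond network, bursty amplify-and-forward achieves a rate $R$ with
$$R\le C\le\bar C\le\frac{2+2\sqrt2}{\log2}\,R<7R.$$

**Theorem 2.** Let $a=4N$. The diamond network with $h_k=a^k$ and $g_k=a^{N+1-k}$ satisfies
$$\bar C-C\ge\tfrac12\log(N/18).$$

**Theorem 3.** For every $d\ge3$ there is a network of maximum degree at most $d$ with
$$\bar C/C\ge d(d-1)/200.$$

| Worst case | Previous upper bound | Now |
|---|---|---|
| Diamond, $\bar C/C$ | $O(\log^4N)$ | less than $7$ |
| Diamond, $\bar C-C$ | $\frac12\log N$ | $\frac12\log N-O(1)$ |
| Degree $d$, $\bar C/C$ | $2d(d+1)$ | $\Theta(d^2)$ |

Proposition 8 shows that Theorem 1 already fails for two layers of relays.

The starting point is the idea of Oyman and Paulraj [1]. Linear relays align their signals at the destination, and bursty signaling (introduced for relaying by Schein [13]) controls the amplified noise. In dense networks with i.i.d. fading, this attains the energy scaling of the cut-set bound. Theorem 1 applies the idea to arbitrary fixed gains, choosing the duty cycle to make the end-to-end SNR equal to one. Theorem 3 uses it in reverse: we build networks in which the cut-set bound credits a distributed beamforming gain that no code can realize.

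## 2. Tools

A *block strategy* of length $n$ consists of a random source block $X_{\rm src}\in\mathbb R^n$, independent of the noises, and measurable relay maps $X_v=f_v(Y_v)$ on $\mathbb R^n$. It must meet the power constraints, but need not be causal. Let $C^*$ be the supremum of $\frac1nI(X_{\rm src};Y_{\rm dst})$ over all $n$ and all block strategies. Fano's inequality gives $C\le C^*$.

We use three published results. Here $Z,Z'$ are independent standard Gaussian vectors in $\mathbb R^n$, and $\mathsf h$ is differential entropy.

**Strong entropy power inequality** (Courtade [14, Theorem 2]). Let $B'$ have a density and finite second moment, and let $B=B'+\sqrt\tau Z$ with $Z$ independent of $B'$. If $B'\to B\to V$ is a Markov chain, then
$$e^{\frac2n(\mathsf h(B)-I(B';V))}\ge e^{\frac2n(\mathsf h(B')-I(B;V))}+2\pi e\tau.\tag{1}$$

**Reverse hypercontractivity** (Borell [15], with exponents $0$ and $1-t$). For $0<t<1$ and every positive bounded measurable $\phi$,
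$$\mathbb E\log\mathbb E\big[\phi(\sqrt t\,Z'+\sqrt{1-t}\,Z)\mid Z'\big]\ge\frac1{1-t}\log\mathbb E\big[\phi(Z)^{1-t}\big].\tag{2}$$

**I-MMSE identity** (Guo, Shamai and Verdú [16]). If $X$ has finite second moment and is independent of $Z$, then
$$I(X;\sqrt sX+Z)=\frac12\int_0^s\mathbb E\big\|X-\mathbb E[X\mid\sqrt uX+Z]\big\|^2\,du.\tag{3}$$

## 3. Proof of Theorem 1

Fix a duty cycle $\delta\in(0,1]$. For a fraction $\delta$ of the time, the source sends with power $1/\delta$ and relay $k$ sends $(b_k/g_k)Y_k$. All nodes are silent otherwise. The relay power constraints hold if
$$0\le b_k\le c_k:=\frac{g_k}{\sqrt{\delta+h_k^2}}.$$
The result is a point-to-point Gaussian channel, so the scheme achieves
$$R_\delta=\frac\delta2\log\Big(1+\frac{F(\delta)}\delta\Big),\qquad F(\delta)=\max_{0\le b_k\le c_k}\frac{(\sum_kb_kh_k)^2}{1+\sum_kb_k^2}.$$
The function $F$ is positive, continuous and nonincreasing.

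As observed in [2], relay signals that add coherently can also be predicted from a few of the relays. We exploit this with a random cut, sampled according to the beamforming weights, and the Horvitz–Thompson estimator [17].

**Lemma 4.** For every $\delta\in(0,1]$, with $F=F(\delta)$,
$$\bar C\le\log\big(1+F+\sqrt{2\delta F}\big).$$

*Proof.* **The weights.** Let $\lambda>0$ solve
$$\lambda=\sum_kc_k(h_k-\lambda c_k)_+.$$
A solution exists because the right side is continuous, nonincreasing, and positive at $0$. Put $v_k=\min(h_k,\lambda c_k)$. Then $\sum_kv_k(h_k-v_k)=\lambda^2$, so the feasible choice $b_k=v_k/\lambda$ gives
$$F\ge\frac{(\sum_kh_kv_k)^2}{\lambda^2+\sum_kv_k^2}=\sum_kh_kv_k.$$

Let $K=\{k:h_k>2\lambda c_k\}$ and $\sigma=\sum_{k\in K}c_kh_k$. The equation for $\lambda$ gives $\sigma\le2\lambda$, so $\sigma^2\le2\lambda\sigma=2\sum_{k\in K}h_kv_k$. For $k\notin K$ we have $h_k^2\le2h_kv_k$. Therefore
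$$\sigma^2+\sum_{k\notin K}h_k^2\le2F.\tag{4}$$

**The random cut.** For $k\in K$ set
$$\beta_k=g_k-c_kh_k\in(0,c_k\sqrt\delta\,],\qquad p_k=\min(1,\beta_k/h_k).$$
Both $p_kh_k^2$ and $\beta_k^2(1/p_k-1)$ are at most $\beta_kh_k$. Moreover,
$$\sum_{k\in K}\beta_kh_k\le\sqrt\delta\,\sigma\le\sqrt{2\delta F}.\tag{5}$$

Fix any admissible joint input law. Draw independent $\xi_k\sim\mathrm{Bernoulli}(p_k)$ for $k\in K$. Put the relays in $T=K^c\cup\{k\in K:\xi_k=1\}$ on the destination side of the cut.

For fixed $\xi$, subtracting a linear function of $X_T$ from $Y$ leaves $U+Z$, where
$$U=\sum_{k\in K}c_kh_kX_k+\sum_{k\in K}\beta_k\Big(1-\frac{\xi_k}{p_k}\Big)X_k.$$
Let $P=\sum_{k\in T}h_k^2$ and $Q=\mathbb E[U^2\mid\xi]$. The value of this cut is at most
$$\mathsf h(Y_T)-\mathsf h(Z_T)+\mathsf h(U+Z)-\mathsf h(Z)\le\tfrac12\log(1+P)+\tfrac12\log(1+Q)\le\log\Big(1+\frac{P+Q}2\Big).$$

The variables $1-\xi_k/p_k$ are independent and centered, with variances $1/p_k-1$. Hence
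$$\mathbb E_\xi[P+Q]\le\sum_{k\notin K}h_k^2+\sum_{k\in K}p_kh_k^2+\sigma^2+\sum_{k\in K}\beta_k^2\Big(\frac1{p_k}-1\Big)\le2F+2\sqrt{2\delta F},$$
by (4) and (5). Some $\xi$ has $P+Q$ at most this mean. ∎

If $F(1)\ge1$, Lemma 4 gives $\bar C\le2\log(1+F(1))=4R_1$.

If $F(1)<1$, the intermediate value theorem gives $\delta\in(0,1)$ with $F(\delta)=\delta$. Then $R_\delta=\frac\delta2\log2$, while Lemma 4 gives $\bar C\le(1+\sqrt2)\delta$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Take independent standard Gaussian inputs. The cut with relay set $T$ on the destination side has value
$$\tfrac12\log\Big(1+\sum_{k\in T}h_k^2\Big)+\tfrac12\log\Big(1+\sum_{k\notin T}g_k^2\Big).$$
Let $j=\max T$, with $j=0$ if $T$ is empty. The two terms are at least $j\log a$ and $(N-j)\log a$. Thus $\bar C\ge N\log a$.

Now fix a block strategy of length $n$. *In this section all entropies and mutual informations are divided by $n$.* Write
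$$I(X;Y)=N\log a-\Delta.$$
It suffices to prove $Ne^{-2\Delta}\le18$. We derive one inequality for each relay, and these inequalities telescope.

Define $V_j=\sum_{k\le j}g_kX_k+Z$, so that $V_0=Z$ and $V_N=Y$. The relays are conditionally independent given $X$, so
$$\nu_j:=I(Y_j;V_j\mid X)=\mathsf h(V_j\mid X)-\mathsf h(V_{j-1}\mid X).$$
Put
$$\mu_j=\sum_{k>j}\nu_k=\mathsf h(Y\mid X)-\mathsf h(V_j\mid X)\ge0,\qquad\tau_j=\frac1{4a^{2j}}.$$
Fix $j\in\{1,\dots,N\}$.

**Step 1: a lower bound on $I(X;V_j)$.** Let $U=\sum_{k>j}g_kX_k$. Let $V'=\sum_{k\le j}g_kX_k+Z'$, with a fresh noise $Z'$. Then
$$\mathsf h(Y)-\mathsf h(Z)\le I(X_1,\dots,X_N;Y,V')\le\mathsf h(V_j)+\mathsf h(U+Z-Z')-2\mathsf h(Z).$$
If $j=N$, then $U=0$. If $j<N$, then $\sum_{k>j}g_k\le\frac43a^{N-j}$ and $a^{2(N-j)}\ge16$. In both cases $2+\frac1n\mathbb E\|U\|^2\le2a^{2(N-j)}$, so
$$\mathsf h(Y)-\mathsf h(V_j)\le(N-j)\log a+\tfrac12\log2.$$
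It follows that $I(X;V_j)\ge j\log a-\Delta+\mu_j-\frac12\log2$. Equivalently,
$$\tau_je^{2I(X;V_j)}\ge\tfrac18e^{2\mu_j-2\Delta}.\tag{6}$$

**Step 2: two intermediate observations.** Let $B'=X+\sqrt{\tau_j}\,G_1$ and $B=B'+\sqrt{\tau_j}\,G_2$, where $G_1,G_2$ are independent standard Gaussian vectors. Realize the first $j$ relay observations as
$$Y_k=h_kB+\tilde Z_k\qquad(k\le j).$$
Here the vector $(\tilde Z_k)_{k\le j}$ is drawn independently at each time, centered Gaussian with covariance $I-2\tau_j(h_kh_l)_{k,l\le j}$. This matrix is positive definite because $2\tau_j\sum_{k\le j}h_k^2<1$.

The construction preserves the law of $(X,Y_1,\dots,Y_j,V_j)$, and $X\to B'\to B\to V_j$ is a Markov chain. For $A\subseteq\{1,\dots,j\}$, the conditional law of $B$ given $(X,Y_A)$ is white Gaussian with variance $2\tau_j(1-2\tau_j\sum_{k\in A}h_k^2)$. Hence
$$I(B;Y_1,\dots,Y_{j-1}\mid X,Y_j)=-\tfrac12\log\Big(1-\sum_{k<j}a^{2(k-j)}\Big)\le\frac1{2(a^2-2)}\le a^{-2}.$$
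Data processing and the chain rule now give
$$
\begin{aligned}
I(B;V_j)-I(B';V_j)&\le I(B;V_j\mid X)\\
&\le I(Y_j;V_j\mid X)+I(B;V_j\mid X,Y_j)\le\nu_j+a^{-2}.
\end{aligned}\tag{7}
$$

**Step 3: an upper bound on $I(X;V_j)$.** Let
$$\mathcal E(\tau)=\frac1{2\pi e}e^{2\mathsf h(X+\sqrt\tau G_1)}.$$
This function is nondecreasing, and $0\le\mathcal E(\tau)\le1+\tau$. By (1), (7) and $I(X;V_j)\le I(B';V_j)$,
$$
\begin{aligned}
\tau_je^{2I(X;V_j)}&\le\mathcal E(2\tau_j)-\mathcal E(\tau_j)e^{-2\nu_j-2a^{-2}}\\
&\le\mathcal E(2\tau_j)-\mathcal E(\tau_j)+\mathcal E(\tau_j)\big(1-e^{-2\nu_j}+2a^{-2}\big).
\end{aligned}
$$

**Step 4: summation.** Combine this with (6) and multiply by $e^{-2\mu_j}\le1$. Since $\mu_{j-1}=\mu_j+\nu_j$ and $\tau_j\le\frac1{64}$,
$$\tfrac18e^{-2\Delta}\le\mathcal E(2\tau_j)-\mathcal E(\tau_j)+\tfrac{65}{64}\big(e^{-2\mu_j}-e^{-2\mu_{j-1}}+2a^{-2}\big).$$
Sum over $j$. The intervals $[\tau_j,2\tau_j]$ are disjoint, so the increments of $\mathcal E$ total at most $\mathcal E(2\tau_1)\le\frac{33}{32}$. The exponentials telescope to at most $1$, and $2Na^{-2}\le\frac18$. Therefore
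$$\frac N8e^{-2\Delta}\le\frac{33}{32}+\frac{65}{64}\cdot\frac98<\frac94.$$
This proves Theorem 2. ∎

## 5. Two inequalities for distributed arrays

The first inequality limits what separate receivers can report about a common signal. The use of reverse hypercontractivity in converses is due to Liu, van Handel and Verdú [18], and for relays to Liu and Özgür [8]. The auxiliary Gaussian observation $W$ is in the spirit of Ozarow [19].

**Lemma 5.** Let $0<t<1$, $Y=X+Z$ and $W=X+\sqrt t\,Z'$, with $X,Z,Z'$ independent. Let $M$ be generated from $Y$ by a kernel with a positive bounded density $f(\cdot\mid y)$. Let $P_x$ and $Q_w$ be the output laws of this kernel for the inputs $x+Z$ and $w+\sqrt{1-t}\,Z$. Then
$$\mathbb E\,D(P_X\|Q_W)\le\frac t{1-t}\,I(Y;M).$$

*Proof.* Write $p_x,q_w$ for the densities. Fix $x$ and an output value $\omega$, and put $\phi(z)=f(\omega\mid x+z)/p_x(\omega)$. Then $\mathbb E\phi(Z)=1$. Apply (2), followed by Jensen's inequality under the probability weight $\phi$:
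$$\mathbb E\log\frac{p_x(\omega)}{q_{x+\sqrt tZ'}(\omega)}\le-\frac1{1-t}\log\mathbb E\big[\phi(Z)\,\phi(Z)^{-t}\big]\le\frac t{1-t}\,\mathbb E[\phi(Z)\log\phi(Z)].$$
Average over $(x,\omega)$ with the law of $(X,M)$. The left side becomes $\mathbb E\,D(P_X\|Q_W)$. The last expectation becomes $I(Y;M\mid X)$, which is at most $I(Y;M)$ because $X\to Y\to M$. ∎

The second inequality says that a sum can be informative only if it reveals information about the individual summands.

**Lemma 6.** Let $X_1,\dots,X_k\in\mathbb R^n$ and $V$ have any joint law with $\mathbb E\|X_j\|^2\le n$. Let $\bar X=\frac1k\sum_jX_j$ and $W=\sqrt s\,\bar X+Z$, where $Z$ is independent of everything else. Then
$$I(\bar X;W\mid V)^2\le\frac{ns}{2k}\sum_{j=1}^kI(X_j;W\mid V).$$

*Proof.* Let $W_u=\sqrt u\,\bar X+Z$. Let $e(u)$ and $e_j(u)$ be the minimum mean square errors in estimating $\bar X$ from $(V,W_u)$ and from $(V,W_u,X_j)$. By the chain rule and the conditional form of (3),
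$$I(\bar X;W\mid V)=\frac12\int_0^se\,du,\qquad I(X_j;W\mid V)=\frac12\int_0^s(e-e_j)\,du.$$

Put $R=\bar X-\mathbb E[\bar X\mid V,W_u]$ and $R_j=\mathbb E[R\mid V,W_u,X_j]$. Orthogonality gives $\mathbb E\|R_j\|^2=e-e_j$ and
$$e=\mathbb E\langle R,\bar X\rangle=\frac1k\sum_j\mathbb E\langle R_j,X_j\rangle\le\frac1k\sum_j\sqrt{n(e-e_j)}.$$
Thus $e^2\le\frac nk\sum_j(e-e_j)$. The lemma follows from $\big(\frac12\int_0^se\big)^2\le\frac s4\int_0^se^2$. ∎

## 6. Proof of Theorem 3

### 6.1 Cell networks

A *cell* of strength $\gamma$ is a complete bipartite graph from $k$ transmitters to a set of receivers, with all gains equal to $\sqrt\gamma/k$. Its transmitters have no other outgoing edges, and its receivers have no other incoming edges. A *cell network* is a network whose edges are partitioned into cells and *wires*, where a wire is an edge of gain $1$.

A cut $S$ is *closed* if no wire goes from $S$ to $S^c$. A cell is *intact* if all its transmitters lie in $S$, and *broken* otherwise. The *weight* of $S$ is
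$$w(S)=\sum_{\text{intact cells}}(\text{strength})\cdot(\text{number of receivers outside }S).$$
The *width* of the network is the least weight of a closed cut.

**Lemma 7.** A cell network of width at least $1$ has $\bar C\ge\frac12\log2$.

*Proof.* Let all transmitters of each cell send one common standard Gaussian variable. Use independent standard Gaussians for different cells and for all other nodes.

Suppose a wire $u\to v$ leaves $S$. Then $X_u$ is independent of all other inputs. The cut value is at least $I(X_u;Y_v\mid\text{all other inputs})=\frac12\log2$.

Suppose $S$ is closed. Given $X_{S^c}$, the intact cells are independent Gaussian channels. One of strength $\gamma$ with $\ell$ receivers outside $S$ contributes $\frac12\log(1+\gamma\ell)$. These contributions total at least $\frac12\log(1+w(S))\ge\frac12\log2$. ∎

The following small example illustrates the method.

**Proposition 8.** For each $m$ there is a network with two layers of $m$ relays each and $\bar C/C\ge\sqrt m/5$.

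*Proof.* Join the source to $m$ relays with gain $m^{-1/2}$. Join each of them to its own second-layer relay with gain $m^{-1/2}$. Join every second-layer relay to the destination by a wire.

In a closed cut, the whole second layer lies outside $S$. Each first-layer relay then contributes weight $1/m$, whichever side it is on. So the width is $1$, and $\bar C\ge\frac12\log2$.

Fix a block strategy. Let $Y_l$ and $M_l$ be the blocks received by the two relays on branch $l$, so that $I(Y_l;M_l)\le n/(2m)$. Put $W=X/\sqrt m+\sqrt t\,Z'$. The variables $W,M_1,\dots,M_m$ are conditionally independent given $X$. Hence $I(X;M\mid W)\le\mathbb E\,D(P_{M\mid X}\|Q_W)$ for every kernel $Q$. Taking the product of the kernels of Lemma 5 gives
$$I(X;M)\le I(X;W)+I(X;M\mid W)\le\frac n{2mt}+\frac t{1-t}\cdot\frac n2.$$
With $t=1/(1+\sqrt m)$ we get $C\le3/(2\sqrt m)$. Finally, $(\log2)/3>1/5$. ∎

### 6.2 The recursion

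Fix $d\ge3$, and put
$$m=d-1,\qquad\kappa=\frac{10}{m(m+1)}.$$
Call $\rho$ *attainable* if for every $x>0$ there is a cell network $\mathcal N(x)$ such that:

- its maximum degree is at most $d$;
- its source and destination have degree one;
- its width is at least $x$;
- $C^*\le\rho x$.

A single edge of gain $\sqrt x$, viewed as a cell, shows that $\rho=\frac12$ is attainable.

**Proposition 9.** If $\rho$ is attainable, then so is $\frac34\rho+\frac{25}{16}\kappa$.

The iterates of this map converge to $\frac{25}4\kappa=\frac{62.5}{d(d-1)}$. Hence $\frac{63}{d(d-1)}$ is attainable after $O(\log d)$ steps. Taking $x=1$ and applying Lemma 7,
$$\frac{\bar C}C\ge\frac{\log2}{126}\,d(d-1)\ge\frac{d(d-1)}{200}.$$
This is Theorem 3, so it remains to prove Proposition 9.

Amplifying a gap by recursive substitution is familiar from network coding [20]. The interval system below is the one used in Fenwick's prefix-sum data structure [21].

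### 6.3 Dyadic intervals

A *dyadic interval* is a set $J=\{q2^j+1,\dots,(q+1)2^j\}$ with integers $q,j\ge0$. Its *parent* is the dyadic interval of twice the length that contains it.

Let $G=2^m-1$. For $1\le r\le G$, let $\mathcal P_r$ be the partition of $\{1,\dots,r\}$ into maximal dyadic intervals. Its size $k_r\le m$ is the number of ones in the binary expansion of $r$. We need three facts.

**(D1)** Every member of $\mathcal P_{r-1}$ lies in a member of $\mathcal P_r$. This follows from maximality.

**(D2)** Choose $J_r\in\mathcal P_r$ for each $r$ in a set $\mathcal B$. Then $|\mathcal B|\le2\,\big|\bigcup_{r\in\mathcal B}J_r\big|$.

Indeed, the parent of $J_r$ meets $\{1,\dots,r\}$ but is not contained in it, so it contains $r$. Therefore the parents of the inclusion-maximal chosen intervals cover $\mathcal B$. Those intervals are disjoint, and each parent is twice as long as its child.

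**(D3)** We have
$$\sum_{r=1}^G\frac1{k_r}=\sum_{k=1}^m\binom mk\frac1k\le2\sum_{k=1}^m\binom mk\frac1{k+1}=\frac{2(2^{m+1}-m-2)}{m+1}\le\frac{4G}{m+1}.$$

### 6.4 Construction

Given $x$, put $y=x/G$ and $\gamma=y/m$. The new network has the following parts:

- a new source and a new destination;
- $G$ *input copies* of $\mathcal N(2y)$, indexed by $i=1,\dots,G$;
- $G$ new cells of strength $\gamma$, where cell $r$ has a transmitter $(r,J)$ for each $J\in\mathcal P_r$ and receivers $(r,l)$ for $l=1,\dots,m$;
- one *output copy* of $\mathcal N(\gamma)$ for each receiver $(r,l)$.

Connect them as follows:

1. the new source to the source of every input copy;
2. the destination of input copy $i$ to transmitter $(r,J)$ whenever $i\in J$;
3. each receiver to the source of its output copy;
4. the destination of every output copy to the new destination.

Each of these four relations is realized with wires and fresh nodes. Attach to each sender, by one wire, a binary out-tree with one leaf per partner. Attach a binary in-tree to each recipient in the same way. Join the two leaves of each related pair by a wire.

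Within each wiring, a directed path joins a sender to a recipient exactly when they are related. Fresh nodes have degree at most $3$. The new transmitters and receivers have degree at most $m+1=d$. The terminals of the copies have degree two, and the new terminals have degree one.

### 6.5 The width is at least $x$

Let $S$ be a closed cut. All sources of input copies lie in $S$, and all destinations of output copies lie outside $S$.

Suppose cell $r$ is intact. A receiver outside $S$ contributes $\gamma$. A receiver inside $S$ forces the source of its output copy into $S$, so that copy contributes at least $\gamma$. Thus cell $r$ and its output copies contribute at least $m\gamma=y$.

Let $\mathcal B$ be the set of broken new cells. For each $r\in\mathcal B$, choose a transmitter $(r,J_r)\notin S$. For every $i\in\bigcup_rJ_r$, the destination of input copy $i$ lies outside $S$, so that copy contributes at least $2y$. By (D2), the input copies contribute at least $y|\mathcal B|$.

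In total, $w(S)\ge y(G-|\mathcal B|)+y|\mathcal B|=x$.

### 6.6 The information bound

Fix a block strategy of length $n$. The network is acyclic, and each copy is entered only through its source. So the strategy induces a block strategy on each copy, and the bound on that copy's $C^*$ applies.

Let $X_{r,J}$ be the block sent by transmitter $(r,J)$, and let $\bar X_r=\frac1{k_r}\sum_{J\in\mathcal P_r}X_{r,J}$. Receiver $(r,l)$ observes
$$Y_{r,l}=\sqrt\gamma\,\bar X_r+Z_{r,l}.$$
Let $M_{r,l}$ be the block received at the destination of its output copy. Introduce auxiliary observations with fresh noises,
$$W_r=\sqrt\gamma\,\bar X_r+\sqrt{1/5}\;Z'_r.$$
A symbol without indices denotes the whole collection. Put
$$\Psi_r=I(\bar X_r;W_r\mid W_{<r}),\qquad\Psi=\sum_r\Psi_r=I(\bar X;W)<\infty.$$

**Step 1: the receivers.** Given $\bar X$, all the $M_{r,l}$ and $W_r$ are independent, and the law of $M_{r,l}$ depends only on $\bar X_r$.

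The kernel from $Y_{r,l}$ to $M_{r,l}$ ends by adding independent Gaussian noise, so it has a positive bounded density. By data processing, $I(Y_{r,l};M_{r,l})\le n\rho\gamma$. As in Proposition 8, take the product of the kernels of Lemma 5, now with $t=1/5$. This gives
$$I(\bar X;M\mid W)\le\tfrac14\,Gm\cdot n\rho\gamma=\tfrac14n\rho x.$$
Since $X_{\rm src}\to\bar X\to M\to Y_{\rm dst}$ is a Markov chain,
$$I(X_{\rm src};Y_{\rm dst})\le\Psi+\tfrac14n\rho x.\tag{8}$$

**Step 2: what the transmitters know.** Let $U_i$ be the block sent by the source of input copy $i$, and let $O_i$ be the block received at its destination.

Consider the fresh nodes of wiring 2 together with the new transmitters. Assign each such node to one index $i$ from whose input copy it is reachable. Let $A_i$ consist of $O_i$ and the noise blocks of all nodes assigned to $i$.

Any such node that equals or precedes $(r,J)$ is assigned to an index in $J$. Therefore $X_{r,J}$ is a function of $A_J=(A_i)_{i\in J}$.

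The added noises are independent of $(U,O)$. So $P_{A\mid U}=\prod_iP_{A_i\mid U_i}$ and $I(U_i;A_i)=I(U_i;O_i)\le2n\rho y$. By convexity of relative entropy,
$$D\Big(P_A\,\Big\|\prod_iP_{A_i}\Big)\le\sum_iI(U_i;A_i)\le2n\rho x.\tag{9}$$

**Step 3: a potential argument.** Define
$$L_r=\sum_{J\in\mathcal P_r}I(A_J;W_r\mid W_{<r}).$$
We claim that
$$\sum_{r=1}^GL_r\le2n\rho x+\Psi.\tag{10}$$

For $J\subseteq\{1,\dots,G\}$ and $0\le r\le G$, let
$$D_r(J)=\mathbb E\,D\Big(P_{A_J\mid W_{\le r}}\,\Big\|\prod_{i\in J}P_{A_i}\Big)=D_0(J)+I(A_J;W_{\le r}).$$
These quantities are finite and nonnegative. They are superadditive over disjoint sets $J$, because the reference measure is a product.

Put $\Phi_r=\sum_{J\in\mathcal P_r}D_r(J)$ and $\Phi_0=0$. By the chain rule and (D1),
$$\Phi_r-L_r=\sum_{J\in\mathcal P_r}D_{r-1}(J)\ge\Phi_{r-1}.$$
Hence
$$\sum_rL_r\le\Phi_G\le D_G(\{1,\dots,G\})=D_0(\{1,\dots,G\})+I(A;W).$$
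Since $\bar X$ is a function of $A$, we have $I(A;W)=\Psi$. Now (9) gives (10).

**Step 4: the transmitters.** Apply Lemma 6 to cell $r$, with $V=W_{<r}$ and $s=5\gamma$. Since $X_{r,J}$ is a function of $A_J$,
$$\Psi_r^2\le\frac{5n\gamma}{2k_r}\,L_r.$$
By Cauchy–Schwarz, (D3), (10) and $\gamma G=x/m$,
$$\Psi^2\le\frac{5n\gamma}2\Big(\sum_r\frac1{k_r}\Big)\Big(\sum_rL_r\Big)\le\kappa\,nx\,(2n\rho x+\Psi).$$

Put $\psi=\Psi/(nx)$. The arithmetic–geometric mean inequality gives
$$\psi\le\sqrt{\kappa(2\rho+\psi)}\le\tfrac15(2\rho+\psi)+\tfrac54\kappa,$$
so $\psi\le\frac12\rho+\frac{25}{16}\kappa$. Substituting into (8),
$$\frac1nI(X_{\rm src};Y_{\rm dst})\le\Big(\frac34\rho+\frac{25}{16}\kappa\Big)x.$$
This proves Proposition 9, and with it Theorem 3. ∎

## 7. What remains open

The networks of Theorem 3 have $2^{O(d\log d)}$ nodes. In terms of the number of nodes $N$, Proposition 8 and [6] only place the worst ratio between $\Omega(\sqrt N)$ and $O(N^2)$.

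Theorem 2 rules out a constant additive approximation of diamond capacity by the cut-set bound. It does not rule out such an approximation by a different formula.
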